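# Probabilistic Epistemic Updates with Fixed Points and a Common Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add arbitrary least and greatest fixed points to probabilistic dynamic epistemic logic (PDEL), in its classical and its intuitionistic version, and interpret the resulting language on measure algebras in which the agents share a prior. The language expresses probabilistic common knowledge and rationalizability. We prove that its logic is decidable. In fact, the probabilities which finitely many formulas can jointly receive form a computable semilinear set, and every point of this set is attained in a countable model. The finite models have a different logic, which is also decidable. As an application, we compute exactly which higher-order beliefs a Bayesian update can produce, and which rationalizable outcomes information can induce in an arbitrary finite game.

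## 1 Introduction

This paper belongs to the logical study of how information changes what agents believe about each other's beliefs. In many social situations these beliefs decide the outcome. A firm fails if its suppliers stop delivering, and each supplier stops if he finds it likely enough that the others will. The survival of the firm then depends on beliefs of every order, and whoever controls the flow of information will want to know which such beliefs can be brought about.

The standard formal setting is the logic of knowledge and probability of Fagin and Halpern [FH94], extended with updates in [Koo03, BGK09]. Conradie, Frittella, Palmigiano, Tzimoulis and Wijnberg [CFPTW] characterized these updates algebraically and obtained a complete intuitionistic version, IPDEL. Their structures are finite. They ask whether this restriction can be lifted, and under which conditions the measures on infinite algebras are discrete.

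Situations like the one above need two further ingredients. The first is *fixed points*, which define common $p$-belief [MS89, FH94] and rationalizability [DFM07]. The second is a *common prior*, which exists whenever all differences in belief result from Bayesian updates of a shared initial state. Each is well understood on its own. The two-valued probabilistic $\mu$-calculus is decidable on Markov chains [CKP11]. Halpern [Hal02] axiomatized the common prior assumption in the language of knowledge, ordinary common knowledge and probability, and showed that finite and infinite models have the same logic in that language.

The combination has been studied in game theory. The critical path theorem of Kajii and Morris [KM97] bounds the prior probability that common $p$-belief fails. Exact characterizations are known for binary-action supermodular games [OT20, MOT24], where a single process of contagion has to be tracked. For general finite games, Gossner and Veiel have announced a polyhedral description of the rationalizable distributions [GV23], and they construct direct information structures in [GV26]. To our knowledge, no decision procedure was known for the logic, even with common $p$-belief as its only fixed point.

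We settle the problem for the full language, with any number of agents, nested and alternating fixed points, updates, and intuitionistic implication. For closed formulas $\varphi_1,\dots,\varphi_m$, let $\mathrm{Ran}(\varphi_1,\dots,\varphi_m)$ be the set of vectors $(P(\varphi_1),\dots,P(\varphi_m))$ arising in common-prior models. Define $\mathrm{Ran}_{\rm fin}$ in the same way from the finite ones. A set is *semilinear* if it is a finite union of sets, each defined by finitely many strict or non-strict linear inequalities with rational coefficients.

**Theorem 1.1.**

1. *The sets $\mathrm{Ran}(\varphi_1,\dots,\varphi_m)$ and $\mathrm{Ran}_{\rm fin}(\varphi_1,\dots,\varphi_m)$ are semilinear, and descriptions of them can be computed from the formulas.*
2. *Every vector in $\mathrm{Ran}(\varphi_1,\dots,\varphi_m)$ is attained in a discrete model.*
3. *Validity over all common-prior models and validity over the finite ones are both decidable. With two or more agents, they differ.*

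Thus, for given rational thresholds, every sharp bound of the Kajii–Morris kind is piecewise linear and can be found by an algorithm. The theorem also answers the logical side of the question in [CFPTW]: with fixed points, formulas distinguish infinite models from finite ones, but no formula forces a non-discrete measure.

**Structure of the paper.** Section 2 introduces the language and its models, and Section 3 explains the method. Section 4, the technical core, analyses a class of infinite linear systems. Section 5 translates formulas into such systems and proves the main theorem. Section 6 is a case study on the design of events, and Section 7 concludes. Appendices A and B contain the deferred proofs of Sections 2 and 4.

## 2 Language and updates

In this section we define models, formulas and updates, and state a normal form. Throughout, $\mathsf{AtProp}$ is a countable set of proposition letters and $\mathsf{Ag}$ is a finite non-empty set of agents.

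### 2.1 Models

A *probability algebra* is the algebra of measurable sets of a probability space modulo null sets. It is a complete Boolean algebra in which every disjoint family of non-zero elements is countable. Statements about measurable functions are understood almost everywhere, and an expression such as $\{f\le a\}$ denotes an element of the algebra.

**Definition 2.1 (Model).** A *model* is a tuple $\mathbb M=(B,(P_i)_{i\in\mathsf{Ag}},(B_i)_{i\in\mathsf{Ag}},O,v)$ such that:

1. $B$ is a probability algebra, and each $P_i$ is a strictly positive, countably additive probability on $B$;
2. each $B_i$ is a complete subalgebra of $B$;
3. $O\subseteq B$ includes every $B_i$ and is closed under finite meets and arbitrary joins;
4. $v:\mathsf{AtProp}\to B$.

It is a *common-prior model* if all the $P_i$ equal one measure $P$. It is *discrete* if it comes from a countable set $S$ with equivalence relations $\sim_i$ and a preorder contained in each of them. In that case $B=\mathcal P(S)$, the algebra $B_i$ consists of the unions of $\sim_i$-classes, and $O$ consists of the downsets. It is *finite* if moreover $S$ is finite.

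We write $\mu_i(a)$ for the conditional probability $P_i(a\mid B_i)$. The elements of $O$ are called *open*, and $\blacksquare a$ is the largest open element below $a$, as in the measure semantics of S4 [Lan12]. The complete Heyting algebra $O$ serves only the intuitionistic reading. A reader interested in classical PDEL may ignore $O$ and $\blacksquare$.

### 2.2 Formulas and event structures

**Definition 2.2 (Syntax).** Formulas are given by
$$\varphi::=p\mid z\mid\neg\varphi\mid\varphi\wedge\varphi\mid\blacksquare\varphi\mid\textstyle\sum_k\alpha_k\mu_i(\varphi_k)\ge\beta\mid\mathsf{lfp}\,z.\varphi\mid\langle\mathcal E,e\rangle\varphi ,$$
where $z$ is a variable and $\alpha_k,\beta$ are rational. In $\mathsf{lfp}\,z.\varphi$, each free occurrence of $z$ lies under an even number of negations and negative coefficients, counted together. In $\langle\mathcal E,e\rangle\varphi$, the formula $\varphi$ is closed and $e$ is an event of $\mathcal E$.

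An *event structure* $\mathcal E$ consists of:

- a finite non-empty set $E$ with equivalence relations $\sim_i$ and positive rational weights $w_i(e)$;
- closed formulas $\pi_1,\dots,\pi_n$, and a rational probability distribution $\mathsf{pre}(\cdot\mid l)$ on $E$ for each $l\le n$;
- for each $e\in E$, a substitution $\mathsf{sub}(e)$ of closed formulas for finitely many letters.

We put $\lambda_l:=\pi_l\wedge\neg\pi_1\wedge\dots\wedge\neg\pi_{l-1}$ and $pre(e):=\bigvee\{\lambda_l\mid \mathsf{pre}(e\mid l)>0\}$. We call $\mathcal E$ *objective* if all its weights are $1$.

Disjunction, material implication $\supset$, $\blacklozenge:=\neg\blacksquare\neg$, $\mathsf{gfp}$, and the comparisons $>$ and $=$ are abbreviations. So are simultaneous fixed points, by Bekić's lemma. Knowledge and common $p$-belief are
$$\Box_i\varphi:=\mu_i(\varphi)\ge1,\qquad C^p\varphi:=\mathsf{gfp}\,z.\textstyle\bigwedge_i\mu_i(\varphi\wedge z)\ge p .$$

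**Definition 2.3 (Update and semantics).** A formula $\varphi$ denotes an element $[\![\varphi]\!]\in B$. The static connectives have their evident meaning, and fixed points are taken in $B$.

The *update* $\mathbb M^{\mathcal E}$ is based on $B^{\mathcal E}:=\prod_{e\in E}\{a\in B\mid a\le[\![pre(e)]\!]\}$. Let $h:B^E\to B^{\mathcal E}$ send $(a_e)_e$ to $(a_e\wedge[\![pre(e)]\!])_e$. Then:

- $P_i^{\mathcal E}(a)$ is proportional to $\sum_{e,l}w_i(e)\,\mathsf{pre}(e\mid l)\,P_i(a_e\wedge[\![\lambda_l]\!])$;
- $B_i^{\mathcal E}$ is the image under $h$ of the tuples in $(B_i)^E$ which are constant on $\sim_i$-classes;
- $O^{\mathcal E}:=h[O^E]$ and $v^{\mathcal E}(p):=h(([\![\mathsf{sub}(e)(p)]\!])_e)$.

The formula $\langle\mathcal E,e\rangle\varphi$ denotes the $e$-th coordinate of the value of $\varphi$ in $\mathbb M^{\mathcal E}$, or $0$ if $B^{\mathcal E}$ is trivial. A closed formula is *valid* on a class of models if it denotes $1$ in each of them. We abbreviate $P([\![\varphi]\!])$ to $P(\varphi)$.

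Objective updates preserve the common prior. Other updates need not, but they are allowed in formulas.

**Remark 2.4.** The finite models with $O=B$ give the PES-models of [CFPTW], with the same update. IPDEL and its fixed-point extension are covered by the Gödel translation. It replaces letters and variables $p$ by $\blacksquare p$, implication by $\blacksquare(\varphi\supset\psi)$, and $[\mathcal E,e]\varphi$ by $\blacksquare(pre(e)\supset\langle\mathcal E,e\rangle\varphi)$. If the preconditions of an intuitionistic event structure are listed with stronger formulas first, then measuring inside $\lambda_l$ gives the premeasures $\mu_i^a$ used in that paper.

### 2.3 Normal form

A formula is *normal* if it is built from literals and variables using $\wedge,\vee,\blacksquare,\blacklozenge,\mathsf{lfp},\mathsf{gfp}$ and *probability formulas* $\sum_k\alpha_k\mu_i(\chi_k)\rhd\beta$, where all $\alpha_k>0$ and $\rhd\in\{\ge,>\}$. A normal formula is monotone in all its free variables.

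**Lemma 2.5.** *Every closed formula can be effectively converted into a normal one which has the same value in every model.*

*Proof.* See Appendix A. ∎

## 3 Methodology

Decision procedures for fixed-point logics usually unravel a model into a tree or collapse it by filtration. Neither works here. Unravelling can make the total prior mass infinite, and filtration destroys the well-foundedness of least fixed points.

We collapse a model only after recording, at each state, the ordinal stages at which formulas become true. These are the signatures of Streett and Emerson [SE89]. The collapsed model is countable. Because there is a single prior, the conditions on the agents' posteriors become linear conditions on the masses of the records. The resulting system is infinite, but it depends only on the relative order of the stages. A model corresponds to a summable non-negative solution whose stages are well-ordered.

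When each constraint mentions one stage, such a system resembles a continuous Petri net, with the stage as time. Finite and infinite solutions then correspond to reachability and limit-reachability. Fraca and Haddad [FrH15] characterize both by a state equation and a condition on the support. Hofman and Lasota [HL18] treat finite solutions of equations indexed by one ordered datum, and Ghosh, Hofman and Lasota [GHL23] treat tuples of unordered data.

Here constraints mention tuples of stages, and solutions may be transfinite. We show that the same kind of characterization still holds. The main step is Lemma 4.6, a multidimensional and transfinite version of the geometric distribution in Rubinstein's electronic mail game [Rub89]. It turns finite solutions of a relaxed system into exact, well-ordered solutions of the original one.

## 4 Ranked linear systems

This section does not refer to the logic.

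**Structure of the section.** Section 4.1 defines the systems and states the result. Section 4.2 collects the tools. Section 4.3 determines the possible supports of solutions, and Section 4.4 their possible totals.

### 4.1 Systems and solutions

Let $\mathbb Q^{(n)}$ be the set of strictly increasing $n$-tuples of rationals. For $I\subseteq\{1,\dots,n\}$, let $t_I$ be the corresponding subtuple of $t$. In this section and in Appendix B, tuples of equal length are compared coordinatewise, and index sets are regarded as increasing tuples.

A *ranked set* is a finite disjoint union of sets $\{s\}\times\mathbb Q^{(n_s)}$. The element $(s,t)$ has *sort* $s$, and its *ranks* are the entries of $t$.

**Definition 4.1 (Ranked system).** A *ranked system* consists of ranked sets $\mathsf{Unk}$ of unknowns and $\mathsf{Con}$ of constraints, together with rational coefficients $a_{s,c,I}$, where $I\subseteq\{1,\dots,n_s\}$ and $|I|=n_c$. The *column* of the unknown $x=(s,t)$ is
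$$A_x:=\sum_{c,I}a_{s,c,I}\cdot(c,t_I),$$
an element of the real vector space $\mathbb R[\mathsf{Con}]$ with basis $\mathsf{Con}$.

**Definition 4.2 (Solution).** A *solution* is a summable map $X:\mathsf{Unk}\to[0,\infty)$ such that $\sum_xX(x)A_x=0$ and the ranks occurring in the support of $X$ form a well-ordered subset of $\mathbb Q$. It is *finite* if its support is finite. A *signed solution* is a finitely supported real map satisfying the same equation.

The *totals* of $X$ are the numbers $\sum_tX(s,t)$. A set $\Gamma$ of sorts is *(finitely) realizable* if some (finite) solution has positive total exactly on the sorts in $\Gamma$.

Let $\bar A$ be the finite matrix whose $(c,s)$ entry is $\sum_Ia_{s,c,I}$.

**Theorem 4.3.** *A vector $y\ge0$ is the vector of totals of a (finite) solution iff $\bar Ay=0$ and the support of $y$ is (finitely) realizable. Realizability and finite realizability are both decidable.*

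### 4.2 Symmetry and distributions on tuples

The group $G:=\mathrm{Aut}(\mathbb Q,<)$ acts on ranked sets, and $A_{gx}=gA_x$. Translates and finite sums of solutions are solutions. For finite $T\subseteq\mathbb Q$, let $G_T$ be the pointwise stabilizer of $T$, and let $G_x$ be the stabilizer of the unknown $x$. A ranked set has finitely many $G_T$-orbits. We give $G$ the topology in which the subgroups $G_T$ form a neighbourhood base at the identity.

**Theorem 4.4 (Pestov [Pes98]).** *Every continuous action of $G$ on a non-empty compact Hausdorff space has a fixed point.*

The same holds for $G_T\cong G^{|T|+1}$, by applying the theorem to one factor after another.

The next two lemmas are proved in Appendix B.

**Lemma 4.5.** *There are finitely supported signed measures $\nu_k$ of total mass $1$ on $\mathbb Q^{(k)}$, for $k\ge0$, such that the marginal of $\nu_k$ on any $j$ coordinates is $\nu_j$.*

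**Lemma 4.6.** *For all $N\ge1$ and $\kappa>1$ there is a random element $\xi$ of $\mathbb Q^{(N)}$, whose possible entries form a well-ordered set, such that*
$$\mathrm{law}(\xi_J)\le\kappa\cdot\mathrm{law}(\xi_I)\qquad\text{whenever }|I|=|J|\text{ and }I\le J .$$

**Corollary 4.7.** *For all $N\ge 1$ and $\varepsilon>0$ there is a random element $\xi$ of $\mathbb Q^{(N)}$ with finitely many values such that $\|\mathrm{law}(\xi_I)-\mathrm{law}(\xi_J)\|_1\le\varepsilon$ whenever $|I|=|J|$.*

*Proof.* In Lemma 4.6, each $\mathrm{law}(\xi_I)$ is within $2(\kappa-1)$ of the law of the last $|I|$ coordinates. Take $\kappa$ close to $1$, and condition on a finite set of probability close to $1$. ∎

Distributions as in Corollary 4.7 are known; see [GST23]. The next lemma is in the spirit of the injectivity theorems of [GS23].

**Lemma 4.8 (Lifting).** *Let $Y\subseteq\mathsf{Unk}$ be a union of $G_T$-orbits $o$, with representatives $x_o$. Let $y_o$ be reals such that $\sum_oy_o\langle f,A_{x_o}\rangle=0$ for every $G_T$-invariant $f:\mathsf{Con}\to\mathbb R$. Then there is a signed solution, supported in $Y$, whose sum over each $o$ is $y_o$.*

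*Proof.* A $G_T$-orbit is determined by a sort, by which elements of $T$ occur as ranks, and by the number of ranks in each open interval cut out by $T$. Place a copy of the family $(\nu_k)$ in each interval. For an orbit $o$ of unknowns or of constraints, let $\nu_o$ be the corresponding product measure on $o$.

Each projection $(s,t)\mapsto(c,t_I)$ maps $o$ onto an orbit $o'$ of constraints, and by Lemma 4.5 it maps $\nu_o$ to $\nu_{o'}$. Hence $Z:=\sum_oy_o\nu_o$ satisfies
$$\sum_xZ(x)A_x=\sum_{o'}\Big(\sum_oy_o\langle 1_{o'},A_{x_o}\rangle\Big)\nu_{o'}=0. \qquad∎$$

If $Z$ is a signed solution with ranks in $\{1,\dots,N\}$ and $\xi\in\mathbb Q^{(N)}$, let $\xi Z$ be obtained by replacing each rank $n$ by $\xi_n$. For random $\xi$, the expectation $\mathbf E[\xi Z]$ is summable, satisfies the equations, and has the same totals as $Z$. On the sort $s$ it equals
$$\sum_I Z(s,I)\,\mathrm{law}(\xi_I).\tag{4.1}$$

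### 4.3 Obstructions

For a set $\Gamma$ of sorts, let $\mathsf{Unk}_\Gamma$ be the set of unknowns with sort in $\Gamma$.

**Definition 4.9 (Obstruction).** An *obstruction* for $\Gamma$ consists of:

1. a non-empty set $\Gamma'\subseteq\Gamma$, whose sorts and unknowns are called *active*;
2. a $G$-invariant total preorder $\preccurlyeq$ on the active unknowns;
3. for each active $x$, a $G_x$-invariant map $f_x:\mathsf{Con}\to\mathbb R$ such that $\langle f_x,A_x\rangle>0$, and $\langle f_x,A_{x'}\rangle\ge0$ whenever $x'\preccurlyeq x$ or $x'\in\mathsf{Unk}_{\Gamma\setminus\Gamma'}$.

It is *descending* if $(s,t')\preccurlyeq(s,t)$ for all $s\in\Gamma'$ and $t\le t'$.

One may think of $f_x$ as a system of bets, as in the characterization of common priors in [Sam98]. Here the bets vary with a position in the preorder.

**Lemma 4.10.** *Given an obstruction for $\Gamma$, no finite solution supported in $\mathsf{Unk}_\Gamma$ is positive on an active unknown. If the obstruction is descending, the same holds for all solutions supported in $\mathsf{Unk}_\Gamma$.*

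*Proof.* Suppose the support of such a solution $X$ contains active unknowns. We claim that it contains a $\preccurlyeq$-greatest one. This is clear if $X$ is finite.

In the descending case, suppose there is none. Then the support contains an infinite strictly $\preccurlyeq$-increasing sequence, and we may assume its terms have a single sort. The ranks are well-ordered, so we can pass to a subsequence which is non-decreasing in every coordinate. This contradicts the assumption that the obstruction is descending.

Let $x$ be greatest. The map $f_x$ takes finitely many values, so we may pair it with the equation and obtain $0=\sum_{x'}X(x')\langle f_x,A_{x'}\rangle>0$, a contradiction. ∎

**Proposition 4.11.** *The set $\Gamma$ is realizable iff it has no descending obstruction. It is finitely realizable iff it has no obstruction.*

*Proof.* Lemma 4.10 gives both implications from left to right. For the converses, define a $G$-invariant convex cone $C\subseteq\mathbb R[\mathsf{Con}]$. For finite realizability, $C$ is generated by the columns $A_x$ with $x\in\mathsf{Unk}_\Gamma$. For realizability, it is generated by these columns together with the vectors
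$$2A_{(s,t)}-A_{(s,t')}\qquad(s\in\Gamma,\ t\le t').\tag{4.2}$$
Let $\Gamma'$ be the set of sorts in $\Gamma$ whose unknowns $x$ satisfy $-A_x\notin C$.

*Case 1: $\Gamma'=\varnothing$.* We construct a solution. For one unknown $x$ of each sort in $\Gamma$, write $-A_x$ in terms of the generators, and add up the resulting relations. This gives a signed solution
$$Z=X+\sum_jY_j\big(2\delta_{(s_j,t_j)}-\delta_{(s_j,t'_j)}\big),$$
where $Y_j\ge0$, $t_j\le t_j'$, and $X\ge0$ has positive total on every sort in $\Gamma$.

For finite realizability the sum over $j$ is absent, and we are done. Otherwise, rename the ranks of $Z$ as $1,\dots,N$, preserving their order, and take $\xi$ from Lemma 4.6 with $\kappa=2$. By (4.1),
$$\mathbf E[\xi Z]\ge\mathbf E[\xi X]\ge0.$$
The ranks in $\mathbf E[\xi Z]$ are well-ordered, so it is a solution realizing $\Gamma$.

*Case 2: $\Gamma'\ne\varnothing$.* We construct an obstruction with active sorts $\Gamma'$. Consider the convex cones $C'\supseteq C$ such that $C'\cup-C'=\mathbb R[\mathsf{Con}]$ and $-A_x\notin C'$ for all active $x$. Such cones exist, because by Zorn's lemma the vector order on $\mathbb R[\mathsf{Con}]/(C\cap-C)$ extends to a total one.

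These cones form a closed $G$-invariant subset of the compact space $2^{\mathbb R[\mathsf{Con}]}$. The action is continuous, since every vector has an open stabilizer. By Theorem 4.4, we can choose $C'$ to be $G$-invariant.

Write $u\le u'$ for $u'-u\in C'$. For active unknowns put
$$x'\preccurlyeq x\quad\text{iff}\quad A_{x'}\le nA_x\text{ for some }n\in\mathbb N.$$
This is a $G$-invariant total preorder. If $C$ contains the vectors (4.2), it is descending.

It remains to find $f_x$ for an active $x$. Let $W$ be the subspace of those $u$ with $-nA_x\le u\le nA_x$ for some $n$. For $u\in W$, let $\ell(u)$ be the unique real number such that
$$(\ell(u)-\varepsilon)A_x\le u\le(\ell(u)+\varepsilon)A_x\quad\text{for all }\varepsilon>0.$$
Then $\ell$ is linear and $G_x$-invariant, and $\ell(A_x)=1$. Put $Y:=\{x'\mid x'\preccurlyeq x\}\cup\mathsf{Unk}_{\Gamma\setminus\Gamma'}$. For $x'\in Y$ we have $A_{x'}\in W$ and $\ell(A_{x'})\ge0$.

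So it suffices to find a $G_x$-invariant $f_x$ with $\langle f_x,A_{x'}\rangle=\ell(A_{x'})$ for all $x'\in Y$. This is a finite system of linear equations, with one equation for each $G_x$-orbit $o$ of $Y$. If it were unsolvable, there would be reals $y_o$ satisfying the hypothesis of Lemma 4.8 with $\sum_oy_o\ell(A_{x_o})\ne0$. The signed solution $Z$ supplied by that lemma would give
$$0=\ell\Big(\sum_{x'}Z(x')A_{x'}\Big)=\sum_oy_o\ell(A_{x_o}),$$
a contradiction. ∎

### 4.4 Proof of Theorem 4.3

*Decidability.* There are finitely many $G$-orbits of pairs of unknowns, and hence finitely many candidates for $\Gamma'$ and $\preccurlyeq$. Being a total preorder and being descending can be checked on orbits of pairs and triples. The map $f_x$ is needed for only one $x$ of each sort, and its existence amounts to the solvability of a finite rational system of linear inequalities. Now apply Proposition 4.11.

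*Totals.* Summing the equations within each constraint sort shows that totals satisfy $\bar Ay=0$. Conversely, suppose $\bar Ay=0$, and let $X_0$ be a (finite) solution realizing the support $\Gamma$ of $y$. Put $L:=\{y'\in\mathbb R^\Gamma\mid\bar Ay'=0\}$. Let $K\subseteq L$ be the convex cone of totals of (finite) solutions supported in $\mathsf{Unk}_\Gamma$.

We show that every non-negative $y'\in L$ lies in the closure of $K$. Lemma 4.8, with $T=\varnothing$, gives a signed solution $Z$ with totals $y'$. Rename its ranks into $\{1,\dots,N\}$, with $N$ at least every arity, and take $\xi$ from Corollary 4.7. By (4.1), on each sort $s$ the signed solution $\mathbf E[\xi Z]$ is within $\varepsilon\|Z(s,\cdot)\|_1$ of $y'_s\cdot\mathrm{law}(\xi_{\{1,\dots,n_s\}})\ge0$. So its negative part has mass at most $\varepsilon\|Z\|_1$.

The group $G$ is transitive on each sort. We can therefore cancel each of the finitely many negative entries by adding a multiple of a translate of $X_0$. The added mass is at most $M\varepsilon\|Z\|_1$, where $M$ depends only on $X_0$. The result is a (finite) solution, and its totals tend to $y'$ as $\varepsilon\to0$.

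Since $y$ is strictly positive on $\Gamma$, the closure of $K$ contains a neighbourhood of $y$ in $L$. In finite dimension a convex set contains the interior of its closure, so $y\in K$. ∎

## 5 Decidability of the logic

In this section we translate formulas into ranked systems. Fix closed formulas $\varphi_1,\dots,\varphi_m$. By Lemma 2.5, we may replace each $\varphi_j$ and each $\neg\varphi_j$ by a normal formula, for which we keep the same name. Let $\Theta$ be the list of these $2m$ formulas, with all bound variables distinct. By a *subformula* we mean an occurrence of a subformula in $\Theta$.

**Structure of the section.** Section 5.1 certifies truth by signatures. Section 5.2 reduces models to distributions of signatures. Section 5.3 makes the conditions on these distributions linear, and Section 5.4 assembles the proof.

### 5.1 Signatures

Let $d(\psi)$ be the number of $\mathsf{lfp}$ binders strictly above the subformula $\psi$. Let $b(z)$ be the body of the binder of $z$. In this section tuples are ordered *lexicographically*, $\infty$ is above all tuples, and $a{\restriction}k$ is the prefix of length $k$, with $\infty{\restriction}k=\infty$.

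**Definition 5.1 (Signature).** A *signature* on a model, over a well-ordered set $D$, assigns to each subformula $\psi$ a countably-valued measurable function $\sigma_\psi$ with values in $D^{d(\psi)}\cup\{\infty\}$. Wherever $\sigma_\psi<\infty$, we require:

- **(S1)** if $\psi$ is a literal, then $\psi$ is true;
- **(S2)** if $\psi$ is a conjunction (disjunction), then $\sigma_\chi\le\sigma_\psi$ for both (for one) of its components $\chi$;
- **(S3)** if $\psi$ is $\mathsf{lfp}\,z.\chi$ or $\mathsf{gfp}\,z.\chi$, then $\sigma_\chi{\restriction}d(\psi)\le\sigma_\psi$;
- **(S4)** if $\psi$ is a variable $z$, then $\sigma_{b(z)}\le\sigma_\psi{\restriction}d(b(z))$, strictly so if $z$ is bound by $\mathsf{lfp}$;
- **(S5)** if $\psi=\blacksquare\chi$, then $\sigma_\chi\le\sigma_\psi$.

For every $a\in D^{d(\psi)}$, we also require:

- **(S6)** if $\psi=\blacksquare\chi$, then $\{\sigma_\psi\le a\}$ is open;
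- **(S7)** if $\psi=\blacklozenge\chi$, then $\{\sigma_\psi=a\}\le\blacklozenge\{\sigma_\chi\le a\}$;
- **(S8)** if $\psi$ is $\sum_k\alpha_k\mu_i(\chi_k)\rhd\beta$, then $\{\sigma_\psi=a\}\in B_i$, and $\sum_k\alpha_k\mu_i(\{\sigma_{\chi_k}\le a\})\rhd\beta$ holds on it.

**Lemma 5.2.**

1. *Every signature satisfies $\{\sigma_\theta<\infty\}\le[\![\theta]\!]$ for all $\theta\in\Theta$.*
2. *Every model has a signature for which these inequalities are equalities.*

*Proof of item 1.* For a subformula $\psi$ and $a\in D^{d(\psi)}$, define an environment $\rho_a$ on the variables bound above $\psi$. It sends $z$ to $\{\sigma_{b(z)}<a{\restriction}d(b(z))\}$ if $z$ is bound by $\mathsf{lfp}$, and to $\{\sigma_{b(z)}\le a{\restriction}d(b(z))\}$ otherwise. Note that $\rho_a$ is monotone in $a$. We prove by induction on $\psi$ that
$$\{\sigma_\psi\le a\}\le[\![\psi]\!]\rho_a .$$
For variables this is (S4). For the other connectives apart from the binders, it follows from the corresponding conditions and monotonicity.

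Let $\psi=\mathsf{gfp}\,z.\chi$, and put $U:=\{\sigma_\chi\le a\}$. By the induction hypothesis, $U\le[\![\chi]\!]\rho_a[z\mapsto U]$. Hence $U\le[\![\psi]\!]\rho_a$, and (S3) concludes.

Let $\psi=\mathsf{lfp}\,z.\chi$, and put $U:=[\![\psi]\!]\rho_a$. By (S3), it suffices to show $\{\sigma_\chi\le c\}\le U$ for all $c\in D^{d(\chi)}$ with $c{\restriction}d(\psi)\le a$. We use transfinite induction on $c$. The environment $\rho_c$ is below $\rho_a$ on the outer variables, and it sends $z$ to $\{\sigma_\chi<c\}\le U$. Therefore
$$\{\sigma_\chi\le c\}\le[\![\chi]\!]\rho_c\le[\![\chi]\!]\rho_a[z\mapsto U]=U .$$

*Proof of item 2.* Take $D=\omega_1$. Working from the outside in, we define an environment for each $\psi$ and each $a\in D^{d(\psi)}$, and let $\psi^a$ be the value of $\psi$ in that environment. Environments are passed unchanged to immediate subformulas, except at binders.

- If $\psi=\mathsf{gfp}\,z.\chi$, extend the environment by $z\mapsto\psi^a$. Then $\chi^a=\psi^a$.
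- If $\psi=\mathsf{lfp}\,z.\chi$, the environment of $\chi$ at $(a,\gamma)$ extends that of $\psi$ at $a$ by $z\mapsto\bigvee_{\gamma'<\gamma}\chi^{(a,\gamma')}$. Increasing chains in $B$ stabilize at a countable stage, so $\psi^a=\bigvee_\gamma\chi^{(a,\gamma)}$.

Let $\sigma_\psi$ equal $a$ on $\psi^a\wedge\neg\bigvee_{a'<a}\psi^{a'}$, and $\infty$ outside all the $\psi^a$. These elements are disjoint, so only countably many are non-zero. We have
$$\{\sigma_\psi=a\}\le\psi^a\le\{\sigma_\psi\le a\}=\bigvee_{a'\le a}\psi^{a'} .$$
Together with the definition of the environments, this gives all the inequalities in (S1)–(S8). If $\psi=\blacksquare\chi$, every $\psi^a$ is open, which gives (S6). If $\psi$ is a probability formula of agent $i$, every $\psi^a$ lies in $B_i$, which gives the rest of (S8). Finally, $\{\sigma_\theta<\infty\}=\theta^{()}=[\![\theta]\!]$. ∎

### 5.2 Records

A *record* $r$ consists of truth values for the letters in $\Theta$ and of values $r_\psi\in\mathbb Q^{d(\psi)}\cup\{\infty\}$ for the subformulas. It must satisfy the pointwise conditions (S1)–(S5), and for each $j$ exactly one of $r_{\varphi_j}$ and $r_{\neg\varphi_j}$ must be different from $\infty$.

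The *$i$-cell* $r[i]$ is the restriction of $r$ to the probability formulas of agent $i$. We write $r'\sqsubseteq r$ if $r'[i]=r[i]$ for all $i$, and $r'_\psi\le r_\psi$ for all subformulas $\psi=\blacksquare\chi$.

**Definition 5.3 (Weighting).** A *weighting* is a probability distribution $X$ on records such that the rationals occurring in its support form a well-ordered set and the following conditions hold.

- **(W1)** For every $i$-cell $c$ and every subformula $\psi=\big(\sum_k\alpha_k\mu_i(\chi_k)\rhd\beta\big)$ with $c_\psi<\infty$,
$$g(c,\psi):=\sum_{r:\,r[i]=c}X(r)\Big(\sum_{k:\,r_{\chi_k}\le r_\psi}\alpha_k-\beta\Big)\ge0 .$$
- **(W2)** If, in (W1), $\rhd$ is $>$ and $\sum_{r:\,r[i]=c}X(r)>0$, then $g(c,\psi)>0$.
- **(W3)** If $X(r)>0$, $\psi=\blacklozenge\chi$ and $r_\psi<\infty$, then some $r'\sqsubseteq r$ has $X(r')>0$ and $r'_\chi\le r_\psi$.

The *outcome* of $X$ is the vector whose $j$-th entry is $X\{r\mid r_{\varphi_j}<\infty\}$.

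**Proposition 5.4.** *The set $\mathrm{Ran}(\varphi_1,\dots,\varphi_m)$ consists of the outcomes of weightings, and each outcome is attained in a discrete model. The set $\mathrm{Ran}_{\rm fin}(\varphi_1,\dots,\varphi_m)$ consists of the outcomes of finitely supported weightings.*

*Proof.* Given a common-prior model, take the signature of Lemma 5.2(2). Only countably many ordinals occur with positive probability, and we embed them into $\mathbb Q$, preserving their order. The valuation and the signature then define a random record $R$. Let $X$ be its law. It has the right outcome, and it is finitely supported if the model is finite.

By (S8), the event $\{R[i]=c\}$ belongs to $B_i$. Integrating the inequality in (S8) over this event gives (W1) and (W2).

For (W3), the event $\{R\sqsubseteq r\}$ is open, by (S6) and because $B_i\subseteq O$. It lies above the non-zero event $\{R=r\}$, so by (S7) it meets $\blacklozenge\{\sigma_\chi\le r_\psi\}$. Being open, it meets $\{\sigma_\chi\le r_\psi\}$ itself. This provides $r'$.

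Conversely, let $X$ be a weighting. Form a discrete model on the support of $X$, with prior $X$, preorder $\sqsubseteq$, the recorded truth values, and $r\sim_ir'$ iff $r[i]=r'[i]$. The maps $\sigma_\psi(r):=r_\psi$ form a signature. Indeed, (S1)–(S5) hold for all records, (S6) holds by the definition of $\sqsubseteq$, (S7) is (W3), and (S8) follows from (W1) and (W2).

Apply Lemma 5.2(1) to both $\varphi_j$ and $\neg\varphi_j$. It shows that $\varphi_j$ holds exactly at the records with $r_{\varphi_j}<\infty$. ∎

### 5.3 Removing the non-linear conditions

Conditions (W2) and (W3) are implications between strict inequalities. We express them linearly by means of additional ranks.

**Lemma 5.5.** *One can compute a ranked system whose unknowns include the records and which has the following property. The weightings are exactly the restrictions to the records of those solutions which give the records total mass $1$. Finitely supported weightings correspond in the same way to finite solutions.*

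*Proof.* Each record, and each index used below, consists of finite data and a bounded number of rationals, subject to conditions on their relative order. Listing these rationals in increasing order presents the index sets as ranked sets. We use inequalities freely, since slack unknowns turn them into equations without affecting summability, finiteness or well-ordering.

Condition (W1) is already linear. For (W3), add an unknown $V(r,\psi,r')$ whenever $\psi=\blacklozenge\chi$, $r_\psi<\infty$, $r'\sqsubseteq r$ and $r'_\chi\le r_\psi$. For each $r'$, impose
$$\sum_{r,\psi}V(r,\psi,r')\le X(r').$$
Then (W3) holds iff $V$ can be chosen so that, for each of these pairs $(r,\psi)$,
$$X(r)>0\ \Longrightarrow\ \sum_{r'}V(r,\psi,r')>0.\tag{5.1}$$
One direction is immediate. For the other, enumerate the pairs with $X(r)>0$ by $n=1,2,\dots$, choose a witness $r'$ for the $n$-th pair, and put $V(r,\psi,r'):=2^{-n}X(r')$.

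Both (W2) and (5.1) are families of implications $m_j>0\Rightarrow g_j>0$. Here $m_j$ and $g_j$ are linear forms with non-negative values, and $\sum_jm_j<\infty$. For each index $j$, add unknowns $U(j,q)$ and $F(j,q,q')$ for rationals $q<q'$. Replace the implication by
$$\sum_qU(j,q)\le g_j,\qquad m_j\le\sum_{q<q'}F(j,q,q'),$$
$$\sum_{q'>q}F(j,q,q')\le U(j,q)+2\sum_{q'<q}F(j,q',q)\quad\text{for every }q .$$

Suppose that a solution has $m_j>0$. Its ranks are well-ordered, so there is a least $q$ such that $F(j,q,q')>0$ for some $q'$. The third inequality gives $U(j,q)>0$, and the first gives $g_j>0$.

Conversely, suppose the implication holds. If $m_j=0$, set the new unknowns to $0$. Otherwise put $u:=\min(m_j,g_j)>0$, and let $n\ge0$ be least with $2^nu\ge m_j$. Set $U(j,0):=u$ and $F(j,k,k+1):=2^ku$ for $0\le k\le n$, and set the remaining new unknowns to $0$. The inequalities hold, and the new unknowns have total mass at most $5m_j$. Their new ranks are natural numbers. So summability, finiteness and well-ordering are preserved.

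Finally, every unknown occurs in a bounded number of constraints. The ranks of those constraints are among its own, and its coefficients depend only on its sort. Hence we have a ranked system. ∎

### 5.4 Proof of Theorem 1.1

By Theorem 4.3, the totals of the (finite) solutions of the system in Lemma 5.5 form the computable semilinear set
$$\bigcup_{\Gamma\text{ (finitely) realizable}}\{y\mid\bar Ay=0,\ y_s>0\text{ for }s\in\Gamma,\ y_s=0\text{ for }s\notin\Gamma\}.$$
Intersect it with the hyperplane on which the record sorts sum to $1$. The outcome of a weighting is a linear function of the totals. By Proposition 5.4, the image of the intersection is $\mathrm{Ran}$, respectively $\mathrm{Ran}_{\rm fin}$. Fourier–Motzkin elimination computes a semilinear description of this image. This proves item 1.

Item 2 is part of Proposition 5.4. A formula is valid iff its range is $\{1\}$, which gives decidability in item 3. Proposition 6.1 below shows that the two logics differ. ∎

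The same proof covers the models of [CFPTW] and their infinite analogues, where no common prior is assumed.

**Corollary 5.6.** *Theorem 1.1 also holds for arbitrary models, with the vectors $(P_i(\varphi_j))_{i,j}$ in place of $(P(\varphi_j))_j$.*

*Proof.* Use one distribution $X_i$ on records for each agent. State (W1) and (W2) for agent $i$ using $X_i$, and state (W3) using any one of them. Require that $X_i(r)>0$ implies $X_{i'}(r)>0$ for all $i,i'$ and $r$. Proposition 5.4 holds with the same proof, and the new implications are removed as in Lemma 5.5. ∎

**Remark 5.7 (Complexity).** For formulas without dynamic modalities, both validity problems in Theorem 1.1 are in NEXPTIME. The system for such a formula $\varphi$ has exponentially many sorts, each of polynomial arity. An obstruction can therefore be written down and checked in exponential time.

Start with all sorts, and repeatedly delete the active sorts of a descending obstruction, or of any obstruction in the finite case. By Lemma 4.10 and Proposition 4.11, when no further deletion is possible the remaining sorts are exactly those used by solutions. So $\varphi$ is valid iff some such sequence of obstructions deletes all record sorts with $r_{\neg\varphi}<\infty$.

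## 6 Case study: Designing an event

The case study of [CFPTW] computes the effect of an event which a banker stages in order to influence a supplier of a firm. We consider the inverse problem for several suppliers: which effects can be staged at all?

### 6.1 A run which needs infinitely many states

Let $b$ say that the firm is bankrupt, and let $o$ be a second letter. Define
$$\theta:=(b\supset\neg o\wedge\Box_1b)\ \wedge\ (\neg b\supset\mu_1(o)=\tfrac23)\ \wedge\ \mu_2(\neg o)=\tfrac23,$$
$$\mathit{run}:=\mathsf{lfp}\,z.\ b\vee\big(\neg o\wedge\mu_1(o\wedge z)\ge\tfrac23\big)\vee\big(o\wedge\mu_2(\neg o\wedge z)\ge\tfrac23\big).$$
The formula $\mathit{run}$ describes an alarm which starts at the bankrupt states and passes back and forth between suppliers 1 and 2.

**Proposition 6.1.** *The formula $C^1(\theta\wedge\mathit{run})$ has probability $1$ in some common-prior model, but it is false at every state of every finite model.*

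*Proof.* The first model is of the kind used in [Rub89]. Take $S=\mathbb N$ and $P(n)=2^{-n-1}$, with $b$ true only at $0$ and $o$ true at the odd numbers. The classes of agent 1 are $\{0\},\{1,2\},\{3,4\},\dots$, and those of agent 2 are $\{0,1\},\{2,3\},\dots$. Then $\theta$ holds everywhere. So does $\mathit{run}$, by induction on $n$.

Now suppose the formula holds somewhere in a finite model. The states where it holds satisfy $\theta\wedge\mathit{run}$ and form a set closed under $\sim_1$ and $\sim_2$. Among them, choose a state $s$ which enters the least fixed point at the latest stage.

If $s$ satisfies $o$, then its $\sim_1$-class contains no $b$-state, and it contains a $\neg o$-state $s'$. The $o$-states of this class have probability exactly $2/3$. So $s'$ enters only after all of them, and in particular after $s$. If $s$ satisfies $\neg o$, then its $\sim_2$-class contains an $o$-state, which enters after $s$ for the same reason. Both cases contradict the choice of $s$. ∎

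### 6.2 What an update can achieve

Let $\mathbb M$ be a finite common-prior model with a rational prior, in which each state $s$ is named by a letter $p_s$. A *signal* for $\mathbb M$ is an objective event structure with preconditions $(p_s)_s$ and identity substitutions. We allow its probabilities $\mathsf{pre}(e\mid s)$ to be real, and we put no bound on its size.

**Theorem 6.2.** *Let $\varphi_1,\dots,\varphi_m$ be closed formulas without $\blacksquare$. As $\mathcal E$ ranges over the signals for $\mathbb M$, the vectors $(P^{\mathcal E}(\varphi_1),\dots,P^{\mathcal E}(\varphi_m))$ form a computable semilinear set.*

*Proof.* Let $\theta_{\mathbb M}$ be the conjunction of the following statements: exactly one $p_s$ holds; $p_s$ implies the literals true at $s$, for the letters in $\varphi_1,\dots,\varphi_m$; and $p_s\supset\Box_i\bigvee_{s'\sim_is}p_{s'}$ for all $s$ and $i$.

Every update of $\mathbb M$ by a signal is a finite common-prior model which gives $\theta_{\mathbb M}$ probability $1$ and gives each $p_s$ probability $P(s)$.

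Conversely, let $\mathbb N$ be such a model, with prior $P'$. Take its states as events, with the same relations. Put $\mathsf{pre}(e\mid s):=P'(e)/P(s)$ if $p_s$ holds at $e$, and $0$ otherwise. The updated model consists of the pairs $(s,e)$ such that $p_s$ holds at $e$, and such a pair has mass $P'(e)$. By $\theta_{\mathbb M}$, for two such pairs $e\sim_ie'$ implies $s\sim_is'$. So the update is isomorphic to $\mathbb N$ as far as the formulas $\varphi_j$ are concerned.

The required set is therefore a projection of a rational affine section of $\mathrm{Ran}_{\rm fin}(\theta_{\mathbb M},(p_s)_s,\varphi_1,\dots,\varphi_m)$. ∎

In particular, the supremum of the probabilities with which the banker can bring about $\varphi$ is rational and computable, and it is decidable whether some signal attains it.

### 6.3 Rationalizable outcomes

Consider a game with finite action sets, a finite set of states of nature $\vartheta$ with a rational prior, and rational payoffs $u_i$. An *information structure* is a common-prior model in which letters $p_\vartheta$ form a partition with the given probabilities. It determines, for each agent $i$, the random set $R_i$ of interim correlated rationalizable actions [DFM07]. These sets form the greatest family in which every action of $i$ is a best reply to some conjecture that places the other agents' actions in their sets $R_j$.

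**Corollary 6.3.** *For every such game, the joint distributions of $(\vartheta,(R_i)_i)$ which arise from information structures form a computable semilinear set. So do those which arise from finite information structures. In particular, it is decidable whether a given rational distribution of states and actions can be implemented with a unique rationalizable action for every type.*

*Proof.* By Theorem 1.1, it suffices to define the events $a\in R_i$ by formulas. Let variables $z_{j,a}$ describe non-empty candidate sets of actions. Let $H$ be the product of the candidate sets of the agents other than $i$. By the minimax theorem, $a$ is a best reply to some conjecture supported in $H$ iff, for every mixed action $\gamma$ of $i$,
$$\mathbf E\Big[\max_{a'\in H}\big(u_i(a,a',\vartheta)-u_i(\gamma,a',\vartheta)\big)\ \Big|\ B_i\Big]\ge0.\tag{6.1}$$
Subdivide the simplex of mixed actions by the hyperplanes on which two of the affine functions inside the maximum agree. The left side of (6.1) is affine in $\gamma$ on each piece. So it suffices to test the finitely many vertices of the subdivision, which are rational.

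Fix a vertex $\gamma$ and a state $\vartheta$. Let $v_0<\dots<v_n$ be the values of the payoff difference as $a'$ ranges over all profiles of the other agents. The maximum in (6.1) equals
$$v_0+\sum_{l=1}^n(v_l-v_{l-1})\cdot 1[H\text{ contains a profile with value at least }v_l].$$
Each bracket is a positive Boolean combination of the variables. Hence (6.1) is a probability formula which is positive in them.

The simultaneous greatest fixed point of the resulting conditions defines the sets $R_i$. Indeed, its approximants are the stages of iterated elimination. At no stage is a candidate set empty, because best replies exist and the action sets are finite. ∎

The corollary is exact, including at the boundary of the set, and it needs neither binary actions nor supermodularity.

## 7 Conclusion

**Present contributions.** We have shown that classical and intuitionistic PDEL with arbitrary fixed points are decidable under a common prior, over arbitrary models and over finite ones. Discrete models suffice for the first logic, and finite models do not. In both cases the attainable probabilities can be computed exactly. This also solves the design problem for Bayesian updates with any objective expressible in the classical language.

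**Axiomatization and complexity.** Obstructions are finite certificates of validity, but we have not given a Hilbert-style calculus. It would be interesting to turn them into a single rule extending the common-prior axiom of [Hal02]. For static formulas, a gap remains between the bound of Remark 5.7 and the EXPTIME-hardness inherited from common knowledge [HM92].

**Beyond the present language.** Our fixed-point variables do not occur under dynamic modalities, so the language cannot iterate updates. It also cannot multiply probabilities, and so it cannot express independence. The reduction to linear systems depends on both restrictions.

## A Proofs of Section 2

### Proof of Lemma 2.5

We first eliminate the dynamic modalities, combining the reduction axioms of [BGK09] with the treatment of fixed points in [BI08]. Working from the inside out, it suffices to consider $\langle\mathcal E,e\rangle\varphi$ where neither $\varphi$ nor the formulas in $\mathcal E$ contain a dynamic modality.

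Take a fresh variable $z_e$ for each variable $z$ and each event $e$. Define a translation $\psi\mapsto\psi^e$ which commutes with $\neg$ and $\wedge$ and satisfies
$$p^e:=\mathsf{sub}(e)(p),\qquad z^e:=z_e,\qquad(\blacksquare\psi)^e:=\blacksquare(pre(e)\supset\psi^e).$$
The translation of $\sum_k\alpha_k\mu_i(\psi_k)\ge\beta$ is
$$\sum_{f\sim_ie}\sum_lw_i(f)\,\mathsf{pre}(f\mid l)\Big(\sum_k\alpha_k\mu_i(\lambda_l\wedge\psi_k^f)-\beta\mu_i(\lambda_l)\Big)\ge0 .$$
The translation of $\mathsf{lfp}\,z.\psi$ is the $e$-th component of the least solution of the system $(z_f=\psi^f)_{f\in E}$. Positivity of variables is preserved.

We claim that if each $z$ has the value $h(([\![z_e]\!])_e)$ in $\mathbb M^{\mathcal E}$, then each $\psi$ has the value $h(([\![\psi^e]\!])_e)$. We argue by induction on $\psi$. The atomic and Boolean cases are immediate.

For $\blacksquare$, note that an open $o$ satisfies $o\wedge[\![pre(e)]\!]\le a$ iff $o\le\blacksquare([\![pre(e)]\!]\supset a)$.

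For probability formulas, Bayes' formula gives the $e$-th coordinate of $\mu_i^{\mathcal E}(h(a))$ as
$$\frac{\sum_{f\sim_ie}\sum_lw_i(f)\,\mathsf{pre}(f\mid l)\,\mu_i([\![\lambda_l]\!]\wedge a_f)}{\sum_{f\sim_ie}\sum_lw_i(f)\,\mathsf{pre}(f\mid l)\,\mu_i([\![\lambda_l]\!])} .$$
The denominator is positive on $[\![pre(e)]\!]$, so it can be cleared.

For fixed points, $h$ preserves all joins and, by the induction hypothesis, intertwines the two monotone operators. It therefore maps approximants to approximants. This proves the claim, and so $\langle\mathcal E,e\rangle\varphi$ is equivalent to $pre(e)\wedge\varphi^e$.

Finally, remove negative coefficients using $\mu_i(\psi)=1-\mu_i(\neg\psi)$, and push negations inward by the usual dualities. The negation of $\sum_k\alpha_k\mu_i(\psi_k)\ge\beta$ is $\sum_k\alpha_k\mu_i(\neg\psi_k)>\sum_k\alpha_k-\beta$, and similarly with $\ge$ and $>$ exchanged. By the positivity condition, no variable remains negated. ∎

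## B Proofs of Section 4

### Proof of Lemma 4.5

We adapt Moore's filling argument for simplicial groups. Let $\partial_j$ delete the $j$-th entry of a tuple, and extend it linearly to measures. Then $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. It suffices to construct $\nu_k$ with $\partial_j\nu_k=\nu_{k-1}$ for all $j\le k$.

Let $\nu_0$ be the unit mass on the empty tuple, and let $\nu_1:=\delta_0$. For $k\ge2$, we construct measures $c_0,\dots,c_k$ on $\mathbb Q^{(k)}$ such that $\partial_ic_j=\nu_{k-1}$ for $i\le j$. Start with $c_0:=0$.

Given $c_{j-1}$, put $\epsilon:=\nu_{k-1}-\partial_jc_{j-1}$. For $i<j$ we have
$$\partial_i\epsilon=\nu_{k-2}-\partial_{j-1}\partial_ic_{j-1}=\nu_{k-2}-\partial_{j-1}\nu_{k-1}=0 .$$
Choose a positive rational $\eta$ smaller than all gaps between the rationals occurring in $\epsilon$, and a rational $M$ larger than all of them. Let $\iota_j$ insert a new entry at position $j$ of a tuple $u$. The new entry is $u_j-\eta$ if $u$ has a $j$-th entry, and $M$ otherwise.

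On the tuples occurring in $\epsilon$, we have $\partial_j\iota_j=\mathrm{id}$ and $\partial_i\iota_j=\iota_{j-1}\partial_i$ for $i<j$. So $c_j:=c_{j-1}+\iota_j\epsilon$ has the required faces. Take $\nu_k:=c_k$. ∎

### Proof of Lemma 4.6

The case $N=1$ is trivial, so assume $N\ge2$. Call $g\in G$ *inflationary* if $g(q)\ge q$ for all $q$. If $u\le u'$ are increasing tuples, piecewise linear interpolation gives an inflationary $g$ with $gu=u'$.

Let $\Pi$ be the set of pairs $(I,J)$ of distinct subsets of $T:=\{1,\dots,N\}$ with $|I|=|J|$ and $I\le J$. Put
$$W:=\{t\in\mathbb Q^{(N)}\mid t\ge(1,\dots,N)\},\qquad\Omega:=\{(I,J,u)\mid(I,J)\in\Pi,\ u\in\mathbb Q^{(|I|)},\ u\ge I\}.$$
Both sets are preserved by $G_T$ and by inflationary maps, acting on the tuples $t$ and $u$. For $t\in W$, define elements of $\ell^1(\Omega)$ by
$$\Delta(t):=\sum_{(I,J)\in\Pi}\big(\kappa\,\delta_{(I,J,t_I)}-\delta_{(I,J,t_J)}\big),\qquad\mathbf e:=\sum_{(I,J)\in\Pi}\delta_{(I,J,I)} ,$$
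and extend $\Delta$ linearly to $\ell^1(W)$. We need a non-zero $\zeta^*\ge0$ in $\ell^1(W)$ such that $\Delta(\zeta^*)\ge0$ and the entries occurring in its support are well-ordered. Its normalization is then the law of $\xi$.

**Claim.** *There are finitely supported $\zeta\ge0$ on $W$ and $\mathbf d\ge0$ on $\Omega$ such that $\|\mathbf d\|_1\le\frac12$ and $\Delta(\zeta)+\mathbf d\ge\mathbf e$.*

*Proof of claim.* Suppose not. Then $\mathbf e$ is at distance at least $\frac12$ from the convex cone of all $\Delta(\zeta)-\mathbf z$, where $\zeta\ge0$ is finitely supported and $\mathbf z\ge0$. By the Hahn–Banach theorem, there is $f:\Omega\to[0,1]$ with
$$\langle f,\mathbf e\rangle\ge\tfrac12\qquad\text{and}\qquad\langle f,\Delta(t)\rangle\le0\quad\text{for all }t\in W.$$
The maps with these properties form a compact $G_T$-invariant subset of $[0,1]^\Omega$. By Theorem 4.4, we may assume that $f$ is $G_T$-invariant.

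Number the finitely many $G_T$-orbits of $\mathbb Q$ from left to right, and call the number of the orbit of $q$ its *level*. Then $f(I,J,u)$ depends on $u$ only through the levels of its entries. Call $t\in W$ *positive* if $f(I,J,t_I)>0$ for some $(I,J)\in\Pi$. The tuple $(1,\dots,N)$ is positive. Choose a positive $t$ for which the sum of the levels is maximal.

Since $\langle f,\Delta(t)\rangle\le0$ and $\kappa>1$, we have
$$\sum_\Pi f(I,J,t_J)\ge\kappa\sum_\Pi f(I,J,t_I)>\sum_\Pi f(I,J,t_I).$$
So $f(I,J,t_J)>f(I,J,t_I)$ for some $(I,J)$. Take an inflationary $g$ with $gt_I=t_J$. Then $gt$ is positive, and no entry has a lower level in $gt$ than in $t$. Some entry has a strictly higher level, because $f$ distinguishes $t_I$ from $t_J$. This contradicts the choice of $t$ and proves the claim.

For each $x=(I,J,u)$ in the support of $\mathbf d$, choose an inflationary $g_x$ with $g_xI=u$. The operator
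$$\Psi:=\sum_x\mathbf d(x)\,g_x$$
acts on both $\ell^1(W)$ and $\ell^1(\Omega)$. It is positive, has norm at most $\frac12$, and commutes with $\Delta$. Moreover $\Psi\mathbf e\ge\mathbf d$, so $\Delta(\zeta)\ge\mathbf e-\Psi\mathbf e$. Hence $\zeta^*:=\sum_{n\ge0}\Psi^n\zeta$ is summable and non-negative, and
$$\Delta(\zeta^*)\ge\sum_{n\ge0}\big(\Psi^n\mathbf e-\Psi^{n+1}\mathbf e\big)=\mathbf e\ge0.$$
In particular, $\zeta^*\ne0$.

It remains to check well-ordering. Every entry occurring in $\zeta^*$ has the form $g_w(q)$. Here $q$ is one of the finitely many entries occurring in $\zeta$, and $g_w$ is the composite along a word $w$ in the finitely many maps $g_x$. These maps are increasing and inflationary, so $g_w(q)\le g_{w'}(q)$ whenever $w$ is a subsequence of $w'$.

By Higman's lemma [Hig52], every infinite sequence of words over a finite alphabet contains a word which is a subsequence of a later one. So for each $q$ there is no infinite strictly descending sequence of values $g_w(q)$. The set of all entries is thus a finite union of well-ordered sets, and hence well-ordered. ∎
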